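\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\sop}[1]{\Sigma\Pi\left(\Sigma\Pi\right)^{[#1]}}
\newcommand{\X}{\overline{X}}
\newcommand{\Y}{\overline{Y}}
\newcommand{\hh}{\mathbf{h}}

\title{Sums of products of polynomials in few variables:\\ short proofs of the lower bound and the identity test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the work of Kumar and Saraf on expressions
$$P=\sum_{i=1}^T\prod_{j=1}^d Q_{ij}$$
in which every $Q_{ij}$ involves at most $s$ of the $N$ variables and may have any degree. Over fields of characteristic zero, we give short and self-contained proofs of both of their theorems.
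\begin{itemize}
\item For every constant $\mu<1$, there is an explicit polynomial of degree $n$ in $N=n^{O(1)}$ variables for which $s=N^\mu$ forces $Td\geq n^{\Omega(\sqrt n)}$. Our polynomial is a product of sums of powers of linear forms, so it lies in $\VP$. The proof needs no homogenization, no Nisan-Wigderson polynomials, no moment computations and no asymptotics for binomial coefficients.
\item The polynomials of degree at most $\Delta$ that have such an expression admit an explicit hitting set of size $(N(\Delta+1))^{sT^2}$. This contains the identity testing theorem of Kumar and Saraf, and removes its restriction on the individual degree.
\end{itemize}
\end{abstract}

\section{Introduction}

Lower bounds and polynomial identity testing (PIT) are the two basic problems about any class of arithmetic circuits. For circuits of small depth, many of the strongest results come from bounding the dimension of a space built from partial derivatives. It is usually not hard to see that this dimension is small for a small circuit. Most of the labour goes into showing that it is large for an explicit polynomial. In this paper we choose a polynomial for which that labour almost disappears.

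\paragraph{Homogeneous circuits of low depth.}
Shifted partial derivatives~\cite{Kay12,GKKS13} and their projected variant led to $n^{\Omega(\sqrt n)}$ lower bounds for homogeneous depth four circuits, for polynomials of degree $n$ in $n^{O(1)}$ variables~\cite{KLSS14,KS14b}. A recent preprint~\cite{Ope26a} reaches the same bound at depth five. It uses a different rank measure, which it estimates for the hard polynomial through trace moments.

\paragraph{Non-homogeneous circuits of low depth.}
Kayal and Saha~\cite{KayS14} proved a bound of this strength for depth three circuits in which each linear form involves at most $N^\mu$ of the $N$ variables, where $\mu<1$. Kumar and Saraf~\cite{KS16} replaced the linear forms by arbitrary polynomials in $N^\mu$ variables. Their result is our subject.

\begin{thm}[Kumar-Saraf~\cite{KS16}]\label{thm:KS}
Fix a field $\F$ of characteristic zero and a constant $0\le\mu<1$. Some family $\{P_N\}$ in $\VNP$, with $P_N$ of degree $n$ in $N=n^{O_\mu(1)}$ variables, has the following property. Whenever $P_N=\sum_{i=1}^T\prod_{j=1}^dQ_{ij}$ and each $Q_{ij}$ involves at most $N^\mu$ variables, $Td\ge n^{\Omega_\mu(\sqrt n)}$.
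\end{thm}

Limaye, Srinivasan and Tavenas~\cite{LST21} later proved superpolynomial lower bounds at every constant depth, and Amireddy et al.~\cite{AGKST22} found a proof by shifted partial derivatives. Both arguments lose a factor at least exponential in the degree, so they do not give Theorem~\ref{thm:KS}. Superpolynomial lower bounds for general circuits have recently been announced~\cite{Ope26b,Cla26}; see also~\cite{Gen26}. We do not use these results, and have not examined whether they reach the parameters of Theorem~\ref{thm:KS}.

\paragraph{The model:}
As in~\cite{KS16}, a $\sop{s}$ circuit is an expression $\sum_{i=1}^T\prod_{j=1}^dQ_{ij}$ in which each polynomial $Q_{ij}$ involves at most $s$ variables. We call $T$ its top fan-in and $Td$ its size. The degrees of the $Q_{ij}$ are unrestricted.

\subsection{Our results}

\paragraph{Lower bounds:}
Our main contribution is a short proof of Theorem~\ref{thm:KS}, in a slightly stronger form.

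\begin{thm}\label{thm:lb}
Fix a field $\F$ of characteristic zero and a constant $0\le\mu<1$. For every sufficiently large $n$, there is an explicit polynomial $P_N$ of degree $n$ in $N=n^{O(1/(1-\mu))}$ variables such that every $\sop{N^\mu}$ circuit for $P_N$ satisfies
$$Td\ \ge\ n^{(1/4-o(1))\sqrt n}.$$
The family $\{P_N\}$ has depth four formulas of polynomial size, and so lies in $\VP\subseteq\VNP$.
\end{thm}

The proof in~\cite{KS16} first reduces the product fan-in to $n$, by way of depth six circuits, formulas for elementary symmetric polynomials, and interpolation. It then applies a random restriction and quotes two estimates on projected shifted partial derivatives. One is an upper bound for circuits of small bottom support. The other, which is the heaviest ingredient, is the lower bound of~\cite{KayS14} for a randomly restricted Nisan-Wigderson polynomial. A calculation with binomial coefficients compares the two.

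We keep the random restriction and the underlying measure. The fan-in reduction and the first estimate are replaced by the product rule. The second estimate and the calculation are replaced by the fact that Hilbert series multiply under tensor products, together with one elementary fact about inclusion matrices, which we prove.

\paragraph{Blackbox PIT:}
The second theorem of~\cite{KS16} gives hitting sets of size $\exp(N^\epsilon)$, for some $\epsilon<1$, when $T$ and the individual degree are polylogarithmic in $N$, $d$ is polynomial in $N$, and $s\le N^\mu$ with $\mu<1/2$. It is derived from the lower bound through hardness-randomness tradeoffs. Our product rule lemma gives the following directly.

\begin{thm}\label{thm:pit}
Let $\F$ have characteristic zero and let $N,s,T,\Delta$ be positive integers. The $N$-variate polynomials of degree at most $\Delta$ that have $\sop{s}$ circuits of top fan-in at most $T$ admit a hitting set of size at most $(N(\Delta+1))^{sT^2}$. It can be constructed in time polynomial in this bound.
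\end{thm}

In the setting of~\cite{KS16} we have $\Delta\le N\log^{O(1)}N$. The size and the running time are then $\exp(N^\mu\log^{O(1)}N)$, which is subexponential for every $\mu<1$, and they are quasipolynomial when $s$ is polylogarithmic. The theorem allows any polynomial bound on the total degree, so it also answers the first open question of~\cite{KS16}.

\paragraph{Ideas taken from earlier work:}
Projected shifted partial derivatives are due to Kayal, Limaye, Saha and Srinivasan~\cite{KLSS14}; for their description as computation modulo the squares of the variables, see~\cite{FKS16}. Replacing variables by sums of new variables to withstand restrictions, and translating a circuit before applying the measure, both appear in~\cite{KS17}. Hard polynomials built from sums on disjoint sets of variables were used against circuits of bounded bottom \emph{degree} in~\cite{FLMS14,KS14a}, and inclusion matrices were used to bound shifted partial derivatives in~\cite{FLMS15}. Logarithmic derivatives of product gates are familiar from identity testing~\cite{ASSS12,DDS21}.

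Our hitting set follows the known plan of finding a monomial of small support after a shift~\cite{SV09,For15}. Wronskians were applied to sums of products in~\cite{KPT15}, and recently to other hitting set problems in~\cite{ST26,BLM26}. The Vandermonde computation that we use for them is classical; see~\cite{BD10}.

\paragraph{Organisation of the paper:}
Section~\ref{sec:overview} sketches both arguments and Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb} and Theorem~\ref{thm:pit} in Section~\ref{sec:pit}. Section~\ref{sec:open} lists some questions.

\section{Proof overview}\label{sec:overview}

\subsection{Overview of the proof of Theorem~\ref{thm:lb}}
Let $t\approx\sqrt n$. The hard polynomial has the shape $\prod_{g=1}^t\sum_{h=1}^m\ell_{gh}^{\,t}$, where the $\ell_{gh}$ are sums of disjoint sets of variables. A random restriction preserves this shape and leaves at most $t/2$ variables in each $Q_{ij}$. We then work modulo the squares of the variables and look at the ideal $I$ generated by certain derivatives of order $t$. We measure it by giving each dimension in degree $a$ the weight $q^a$, for a number $q$ slightly below $1$.
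\begin{itemize}
\item After a translation, a derivative of order $t$ of a product gate is that gate times an element of degree at most $t^2/2$. The generators of $I$ have degree about $t^2$. Because of this gap, $I$ has at most about a $Tq^{t^2/2}$ fraction of the total weight.
\item The multiples of a single power $\ell_{gh}^{\,t-1}$ have at least a $1/m$ fraction of the weight. Disjoint sets of variables behave like independent events, and $I$ corresponds to an AND of $t$ ORs of $m$ such events. So $I$ has at least a $2^{-t}$ fraction of the weight.
\end{itemize}
With $q^t=1/t$, the two estimates give $T\ge t^{\Omega(t)}$.

\subsection{Overview of the proof of Theorem~\ref{thm:pit}}
After a translation, the Wronskian of the product gates is an invertible power series times a series whose monomials each involve at most $s\binom T2$ variables. The least monomial of the polynomial being tested divides the least monomial of the Wronskian. It therefore involves few variables, and we can try all the possibilities for these.

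\section{Notation and Preliminaries}\label{sec:prelims}

The field $\F$ has characteristic zero, except in Remark~\ref{rem:char}. We write $[m]=\{1,\dots,m\}$. We always discard product gates that compute zero, so every $Q_{ij}$ is nonzero. A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically.

\paragraph{Support:}
A formal power series has \emph{support at most $r$} if each of its monomials involves at most $r$ distinct variables. Sums preserve this property, and the bounds add under multiplication.

\paragraph{The squarefree algebra:}
The squarefree algebra on variables $Y_1,\dots,Y_M$ is
$$A=\F[Y_1,\dots,Y_M]/(Y_1^2,\dots,Y_M^2).$$
It is graded by degree, and the multilinear monomials form a basis. We write $A_a$ and $A_{\le a}$ for its parts of degree $a$ and of degree at most $a$. Deleting all non-multilinear monomials is a ring homomorphism from $\F[[Y_1,\dots,Y_M]]$ onto $A$. It sends every series of support at most $r$ into $A_{\le r}$. The squarefree algebra on a disjoint union of sets of variables is the tensor product of the algebras on those sets.

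\paragraph{Weight:}
Given $0<q<1$, the \emph{weight} of a finite dimensional graded vector space $V=\bigoplus_{a\ge0}V_a$ is the value of its Hilbert series at $q$, that is,
$$w(V)=\sum_{a\ge0}q^a\dim V_a .$$
We have $w(V\otimes V')=w(V)\,w(V')$, and $w(V/V')=w(V)-w(V')$ when $V'$ is a graded subspace of $V$.

\paragraph{Inclusion matrices:}
The next lemma is a special case of a theorem of Gottlieb~\cite{Got66}. We include the standard proof, as in~\cite[Chapter 4]{Sta13}.

\begin{lem}\label{lem:inj}
Let $B$ be the squarefree algebra on $K$ variables and let $\ell$ be the sum of these variables. For $0\le a<K/2$, multiplication by $\ell$ is injective on $B_a$.
\end{lem}
\begin{proof}
Index the multilinear monomials by subsets of $[K]$. Let $U_a$ be the $0/1$ matrix of the map $\ell\colon B_a\to B_{a+1}$, with $U_{-1}=0$. For sets $S,S'$ of size $a$, the $(S,S')$ entry of $U_a^\top U_a$ counts their common supersets of size $a+1$. The same entry of $U_{a-1}U_{a-1}^\top$ counts their common subsets of size $a-1$. These counts agree when $S\ne S'$, and are $K-a$ and $a$ when $S=S'$. Hence
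$$U_a^\top U_a=U_{a-1}U_{a-1}^\top+(K-2a)\,\mathrm{Id}$$
is positive definite. Its determinant is a nonzero integer, and so is nonzero in $\F$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lb}

\subsection{Target polynomials for the lower bound}
Let $t=\lfloor\sqrt n\rfloor$ and assume that $t\ge21$. The parameters are
$$K=4t^2,\qquad m=5t^3,\qquad q=t^{-1/t},\qquad L=t^{\lceil 8/(1-\mu)\rceil}.$$
Since $(1-1/t)^t\ge1/4\ge q^t$, we have $q\le1-1/t$.

\begin{define}
Take $tmK=20t^6$ variables $Y_{ghu}$, for $g\in[t]$, $h\in[m]$ and $u\in[K]$, and let
$$R=\prod_{g=1}^t\ \sum_{h=1}^m\ell_{gh}^{\,t},\qquad\text{where }\ \ell_{gh}=\sum_{u=1}^KY_{ghu}.$$
To obtain $P_N$, replace each variable $Y_v$ of $R$ by a sum $X_{v,1}+\dots+X_{v,L}$ of $L$ new variables, and multiply by $X_0^{\,n-t^2}$ for one more new variable $X_0$.
\end{define}

The polynomial $P_N$ has degree $n$, and its definition is a $\Pi\Sigma\Pi\Sigma$ formula of polynomial size. The number of variables is $N=20t^6L+1\le t^7L$. As $L^{1-\mu}\ge t^8$,
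\begin{equation}\label{eq:L}
N^\mu\le t^7L^\mu\le L/t .
\end{equation}

For $\hh=(h_1,\dots,h_t)\in[m]^t$, let $\partial_\hh$ be the derivative of order $t$ with respect to the variables $Y_{g,h_g,1}$, $g\in[t]$. Then
\begin{equation}\label{eq:der}
\partial_\hh R=t^t\prod_{g=1}^t\ell_{g,h_g}^{\,t-1},
\end{equation}
which is homogeneous of degree $e=t(t-1)$. Let $A$ be the squarefree algebra on the variables of $R$, and let $I$ be the graded ideal of $A$ generated by the elements~\eqref{eq:der}. We will estimate $w(I)$ from both sides.

\subsection{Differentiating a product gate}
Call a derivation \emph{separated} if it has the form $D=\sum_v\phi_v(X_v)\,\partial/\partial X_v$ for univariate polynomials $\phi_v$. Applying it to a monomial introduces no new variable. In this section we need only the case $D=\partial/\partial X_v$.

\begin{lem}\label{lem:product}
Let $G=\prod_{j=1}^dQ_j$, where each polynomial $Q_j$ involves at most $s$ variables and has a nonzero constant term. For separated derivations $D_1,\dots,D_r$, we have $D_r\cdots D_1G=G\cdot H$ for a power series $H$ of support at most $rs$.
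\end{lem}
\begin{proof}
We use induction on $r$, starting from $H=1$. By the product rule,
$$D(GH)=G\cdot\Big(DH+H\sum_{j=1}^d\frac{DQ_j}{Q_j}\Big).$$
Each $DQ_j/Q_j$ is a power series in the variables of $Q_j$, so the sum over $j$ has support at most $s$. If $H$ has support at most $rs$, then so does $DH$, and the bracket has support at most $(r+1)s$.
\end{proof}

The bound depends neither on $d$ nor on the degrees of the $Q_j$. This is why we never need to homogenize the circuit.

\subsection{Random restrictions}

\begin{lem}\label{lem:restrict}
Suppose $P_N$ has a $\sop{N^\mu}$ circuit with $Td<t^{t/2}$. Then $R$ has a $\sop{\lfloor t/2\rfloor}$ circuit of top fan-in at most $T$.
\end{lem}
\begin{proof}
Set $X_0=1$. Independently for each $v$, pick one of $X_{v,1},\dots,X_{v,L}$ uniformly at random, rename it $Y_v$, and set the others to zero. This always turns $P_N$ into $R$.

Let $r=\lfloor t/2\rfloor+1$. Any $r$ given variables all survive with probability at most $L^{-r}$. So by~\eqref{eq:L}, a given $Q_{ij}$ keeps $r$ or more variables with probability at most $(N^\mu/L)^r\le t^{-t/2}$. There are fewer than $t^{t/2}$ polynomials $Q_{ij}$, so for some outcome none of them does.
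\end{proof}

\subsection{Upper bound on the weight of $I$}

\begin{lem}\label{lem:upper}
Let $s\ge0$ be an integer. If $R$ has a $\sop{s}$ circuit of top fan-in $T$, then
$$w(I)\le T\cdot t^{\,s+2-t}\cdot w(A).$$
\end{lem}
\begin{proof}
Write $R=\sum_i\prod_jQ_{ij}$. Since $\F$ is infinite, there is a point $\xi$ at which no $Q_{ij}$ vanishes. Let $G_i=\prod_jQ_{ij}(\Y+\xi)$. By Lemma~\ref{lem:product},
$$(\partial_\hh R)(\Y+\xi)=\sum_{i=1}^T\partial_\hh G_i=\sum_{i=1}^TG_iH_{i,\hh},$$
where each $H_{i,\hh}$ has support at most $ts$. Fix $a\ge0$ and pass to $A$. For every $\hh$ and every $\alpha\in A_a$,
$$\alpha\cdot(\partial_\hh R)(\Y+\xi)\ \in\ \sum_{i=1}^TG_i\cdot A_{\le a+ts}.$$
The component of degree $a+e$ of the element on the left is $\alpha\cdot\partial_\hh R$, and these components span $I_{a+e}$. So $I_{a+e}$ lies in a linear image of the space on the right, which gives
$$\dim I_{a+e}\le T\dim A_{\le a+ts}.$$
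Multiply by $q^{a+e}$ and sum over $a\ge0$. As $I$ is zero in degrees below $e$, we get
$$w(I)\ \le\ T\,q^{e-ts}\sum_{b\ge0}q^b\dim A_{\le b}\ =\ T\,q^{e-ts}\,\frac{w(A)}{1-q}.$$
Finally, $q^{e-ts}=t^{\,s+1-t}$ and $1/(1-q)\le t$.
\end{proof}

\subsection{Lower bound on the weight of $I$}
We begin with a single linear form. Let $B$ be the squarefree algebra on $K$ variables and let $\ell$ be their sum.

\begin{lem}\label{lem:block}
$w(\ell^{\,t-1}B)\ge w(B)/m$.
\end{lem}
\begin{proof}
Let $q^a\binom Ka$ be a largest one of the $K+1$ terms of $w(B)$. We claim that $a\le K/2-t$. Otherwise $a\ge 2t^2-t+1$, and the ratio of this term to the preceding one would be
$$q\cdot\frac{K-a+1}{a}\ \le\ \Big(1-\frac1t\Big)\frac{2t^2+t}{2t^2-t+1}\ =\ \frac{2t^2-t-1}{2t^2-t+1}\ <\ 1 .$$
So we can apply Lemma~\ref{lem:inj} in degrees $a,\dots,a+t-2$, and multiplication by $\ell^{\,t-1}$ is injective on $B_a$. Therefore
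\[
w(\ell^{\,t-1}B)\ \ge\ q^{t-1}\cdot q^a\binom Ka\ \ge\ \frac1t\cdot\frac{w(B)}{K+1}\ \ge\ \frac{w(B)}m.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
$w(I)\ge2^{-t}\,w(A)$.
\end{lem}
\begin{proof}
Let $C=B^{\otimes m}$ be the squarefree algebra on the variables $Y_{ghu}$ with one fixed value of $g$. Let $J$ be its ideal generated by $\ell_{g1}^{\,t-1},\dots,\ell_{gm}^{\,t-1}$. There is one generator in each tensor factor, so $C/J\cong(B/\ell^{\,t-1}B)^{\otimes m}$ as graded spaces. By Lemma~\ref{lem:block},
$$w(C/J)\le(1-1/m)^m\,w(C)\le w(C)/2,$$
and hence $w(J)\ge w(C)/2$. Now $A=C^{\otimes t}$. Up to the nonzero scalar $t^t$, the generators~\eqref{eq:der} of $I$ are all the products of one generator of $J$ from each of the $t$ factors. Thus $I=J^{\otimes t}$, and $w(I)=w(J)^t\ge2^{-t}w(A)$.
\end{proof}

\subsection{Wrapping up the proof of Theorem~\ref{thm:lb}}
Consider a $\sop{N^\mu}$ circuit for $P_N$. If $Td<t^{t/2}$, then Lemmas~\ref{lem:restrict}, \ref{lem:upper} and~\ref{lem:lower} give
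$$2^{-t}\ \le\ \frac{w(I)}{w(A)}\ \le\ T\cdot t^{\,2-t/2}.$$
So in every case
$$Td\ \ge\ 2^{-t}\,t^{\,t/2-2}\ =\ n^{(1/4-o(1))\sqrt n}.$$
This proves Theorem~\ref{thm:lb}, and with it Theorem~\ref{thm:KS}.\qed

\begin{rem}\label{rem:char}
With one citation, the same lower bound holds for a family in $\VP$ in characteristic $p>0$. We may extend the field to make it infinite. In $R$, replace $\ell_{gh}^{\,t}$ by $Z_{gh}\cdot\mathsf{ESYM}_{t-1}(Y_{gh1},\dots,Y_{ghK})$, where $Z_{gh}$ is a new variable and $\mathsf{ESYM}_{t-1}$ is the elementary symmetric polynomial of degree $t-1$. Let $\partial_\hh$ differentiate with respect to the $Z_{g,h_g}$. The new variables multiply $w(I)$ and $w(A)$ by the same factor.

Multiplication by $\mathsf{ESYM}_{t-1}$ on $B_a$ is the inclusion matrix of $a$-subsets in $b$-subsets of $[K]$, with $b=a+t-1$. Wilson~\cite{Wil90} showed that for $a\le\min(b,K-b)$, its rank modulo $p$ is the sum of $\binom Ki-\binom K{i-1}$ over those $0\le i\le a$ for which $p\nmid\binom{b-i}{a-i}$. The term $i=a$ is always present and is at least $\binom Ka/(K+1)$. So the analogue of Lemma~\ref{lem:block} holds with $m=25t^5$. Taking $L=t^{\lceil11/(1-\mu)\rceil}$, we have $N\le t^{10}L$ and~\eqref{eq:L} still holds. The rest of the proof is unchanged.
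\end{rem}

\section{Application to polynomial identity testing}\label{sec:pit}
From the previous section we use only Lemma~\ref{lem:product}.

\subsection{A monomial of small support}
The \emph{trailing monomial} of a nonzero power series is its least monomial in the lexicographic order, which is a well-order with least element $1$. The trailing monomial of a product is the product of the trailing monomials.

\begin{lem}\label{lem:support}
Let $P=\sum_{i=1}^T\prod_{j=1}^dQ_{ij}$ be nonzero, where each $Q_{ij}$ involves at most $s$ variables and has a nonzero constant term. Then the trailing monomial of $P$ involves at most $s\binom T2$ variables.
\end{lem}
\begin{proof}
Let $G_i=\prod_jQ_{ij}$, numbered so that $G_1,\dots,G_r$ is a basis for the span of all the $G_i$. By Gaussian elimination, this span also has a basis $F_1=P,F_2,\dots,F_r$ with distinct trailing monomials $\X^{e_1},\dots,\X^{e_r}$. Choose $\lambda\in\mathbb Z^N$ so that the inner products $\langle\lambda,e_i\rangle$ are distinct. The separated derivation $D=\sum_v\lambda_vX_v\,\partial/\partial X_v$ multiplies each monomial $\X^{f}$ by $\langle\lambda,f\rangle$. Consider the Wronskian
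$$W=\det\big(D^uF_i\big)_{0\le u<r,\ 1\le i\le r}.$$
No monomial in column $i$ is smaller than $\X^{e_i}$. So no monomial of $W$ is smaller than $\X^{e_1+\dots+e_r}$, and the coefficient of this monomial is a nonzero multiple of the Vandermonde determinant $\det(\langle\lambda,e_i\rangle^u)\neq0$. It is therefore the trailing monomial of $W$.

Changing the basis gives, for some nonzero $c\in\F$,
$$W=c\cdot\det\big(D^uG_i\big)=c\cdot G_1\cdots G_r\cdot\det\big(D^uG_i/G_i\big).$$
Each $G_i$ has trailing monomial $1$, so $\X^{e_1+\dots+e_r}$ occurs in the last determinant. By Lemma~\ref{lem:product}, the entries in row $u$ of that determinant have support at most $us$, so the determinant has support at most $s\binom r2$. Since $\X^{e_1}$ divides $\X^{e_1+\dots+e_r}$, the lemma follows.
\end{proof}

\subsection{Construction of the hitting set}
Let $\gamma\colon\F^s\to\F^N$ be the linear map whose $v$th coordinate is $y_1+y_2v+\dots+y_sv^{s-1}$, for $v\in[N]$. With $S=\{0,1,\dots,\Delta\}$ and $b=s\binom T2$, define
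$$\mathcal H=\big\{\gamma(y)+z\ :\ y\in S^s,\ z\in S^N,\ z\text{ has at most $b$ nonzero coordinates}\big\}.$$
Its size is at most $(\Delta+1)^s\,(N(\Delta+1))^b\le(N(\Delta+1))^{sT^2}$, and it can be listed in time polynomial in this bound.

\subsection{Correctness of the construction}
Let $P=\sum_i\prod_jQ_{ij}$ be a nonzero polynomial of the kind in Theorem~\ref{thm:pit}. Any $s$ or fewer coordinates of $\gamma$ are linearly independent, so each $Q_{ij}(\gamma(y))$ is a nonzero polynomial in $y$. Pick $y^*\in\F^s$ at which none of them vanishes. This point need not lie in $S^s$.

By Lemma~\ref{lem:support}, $P(\gamma(y^*)+\X)$ has a monomial whose variables are indexed by a set $E\subseteq[N]$ with $|E|\le b$. Let $z$ have indeterminate coordinates in $E$ and zeros elsewhere. The polynomial $P(\gamma(y)+z)$ in $y$ and $z$ is nonzero, because it remains nonzero on setting $y=y^*$. Its degree is at most $\Delta$, so it is nonzero at some point of the grid $S^{s+|E|}$. This gives a point of $\mathcal H$ at which $P$ is nonzero, and proves Theorem~\ref{thm:pit}.\qed

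\section{Open problems}\label{sec:open}
The proofs leave the following questions unanswered.
\begin{enumerate}
\item For $s\le\sqrt n/2$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} bound the top fan-in regardless of $d$. For $s=N^\mu$, the parameter $d$ enters through the union bound in Lemma~\ref{lem:restrict}. Does Theorem~\ref{thm:lb} hold with $T$ in place of $Td$?
\item Can the bound $s\binom T2$ in Lemma~\ref{lem:support} be lowered to $O(sT)$?
\item Can a tensor product argument also replace the trace moment computations in the depth five lower bound of~\cite{Ope26a}?
\end{enumerate}

\end{document}
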